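\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hopf}{\mathsf{Hopf}_{\mathrm{coc}}(\Mm)}

\title[Semi-abelianness of cocommutative Hopf monoids]{A short proof of the semi-abelianness of cocommutative Hopf monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sciandra and Zuo proved that, under a faithful flatness and a faithful coflatness condition, the cocommutative Hopf monoids in an abelian symmetric monoidal category form an exact homological category, which is therefore semi-abelian if it has binary coproducts. We give a short proof of this theorem that needs neither a Newman-type correspondence nor a description of kernels by the adjoint action. A single descent lemma is used twice: once for regularity and once, in dual form, to show directly that equivalence relations are kernel pairs. Regularity requires only the coflatness condition, and only half of each condition is used at all.
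\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cocommutative Hopf algebra is a group object among cocommutative coalgebras, so one expects it to obey the isomorphism theorems of group theory. The semi-abelian categories of \cite{JMT} make this expectation precise. Cocommutative Hopf algebras over a field were shown to form such a category by M.~Gran, G.~Kadjo and J.~Vercruysse in characteristic zero \cite{GKV}, and by M.~Gran, F.~Sterck and J.~Vercruysse in general \cite{GSV}. The second proof rests on Newman's correspondence \cite{Newman} between Hopf subalgebras and quotient module coalgebras. A.~Sciandra carried it over to color Hopf algebras in \cite{AS}.

A.~Sciandra and Z.~Zuo then treated the category $\Hopf$ of cocommutative Hopf monoids in an abelian symmetric monoidal category $\Mm$. They proved that $\Hopf$ is exact and homological whenever $\Mm$ satisfies a faithful flatness and a faithful coflatness condition \cite[Theorem 8.3]{SZ}. Their proof constructs all coequalizers in $\Hopf$, generalizes Newman's correspondence, and characterizes kernels by the adjoint action. It then uses the correspondence and both conditions to pull regular epimorphisms back along split monomorphisms. Exactness is deduced from a criterion of \cite{JMT} on images of kernels.

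The closest other work is D.~Forsman's proof that affine group schemes over a field form a semi-abelian category \cite{Forsman}. He derives regularity directly from faithful flatness. For exactness he combines the same criterion of \cite{JMT} with Takeuchi's theorem on normal Hopf ideals \cite[Theorem 4.3]{Takeuchi}. The extension to monoidal categories indicated in \cite[Remark 3.9]{Forsman} takes an analogue of Takeuchi's theorem as an assumption.

Here we prove the theorem of Sciandra and Zuo in full (Theorem \ref{thm:main}) without a correspondence theorem, the adjoint action, or an exactness criterion. The idea is to form the quotient by an equivalence relation $R\rightrightarrows A$ rather than by a normal subobject. As $R$ is reflexive, its coequalizer $Q$ in $\Mm$ is automatically a Hopf monoid. Just as for groups, $R\cong A\ot K$ as comonoids, where $K$ is the class of the unit. It remains to see that $K$ is the whole kernel of $A\to Q$. This follows by descent from the identity
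\[
ak\ot_K(ak)^{-1}b=a\ot_K a^{-1}b,
\]
which can be read literally, in terms of generalized elements.

What is new is this route to exactness; the ingredients are known. Our proof of regularity is essentially dual to Forsman's \cite[Theorem 3.4]{Forsman}. The descent lemma is classical for rings, and we reprove it by the argument of \cite[Propositions 7.4 and 7.18]{SZ}. The displayed expression defines the inverse of the Hopf--Galois map. Using it together with faithful flatness to recover $K$ from $Q$ is a standard device (see \cite{Takeuchi79} and \cite[\S3.4]{Montgomery}), which also occurs in the proof of \cite[Theorem 5.4]{SZ}. The only facts we use without proof are textbook category theory and the generalities recalled in Section \ref{sec:prelim}. \medskip

\noindent After those preliminaries, Section \ref{sec:limits} lifts images and reflexive coequalizers from $\Mm$ to $\Hopf$ and describes pullbacks. Section \ref{sec:descent} contains the descent lemma. We apply it in Section \ref{sec:regular} to obtain regularity (Proposition \ref{prop:regular}) and in Section \ref{sec:exact} to obtain exactness (Proposition \ref{prop:effective}). \bigskip

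\noindent\textit{Notations and conventions}. Throughout, $(\Mm,\ot,\mathbf{1},\sigma)$ is an \emph{abelian symmetric monoidal category} as in \cite{SZ}: it is abelian, and $\ot$ is additive and exact in each variable. The same then holds for $\Mm^{\mathrm{op}}$. Associativity and unit constraints are suppressed. We write $m,u,\Delta,\varepsilon$ for multiplications, units, comultiplications and counits, and $\Cc$ for the category of cocommutative comonoids in $\Mm$. Right $K$-modules and right $B$-comodules form the categories $\Mm_K$ and $\Mm^B$. A morphism between structured objects is called \emph{injective} if it is a monomorphism in $\Mm$, and \emph{surjective} if it is an epimorphism in $\Mm$.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[\cite{Barr,BB,JMT}]
A finitely complete category is \emph{regular} if each morphism is a regular epimorphism followed by a monomorphism and pullbacks of regular epimorphisms are regular epimorphisms. It is \emph{exact} if, moreover, each equivalence relation is a kernel pair. A pointed finitely complete category is \emph{protomodular} if it satisfies the Split Short Five Lemma. A pointed, regular and protomodular category is \emph{homological}. An exact homological category with binary coproducts is \emph{semi-abelian}.
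\end{definition}

\noindent\textit{Generalized elements}. For $T,X$ in $\Cc$, put $X(T):=\Cc(T,X)$. If $x\in X(T)$ and $h:X\to M$ is any morphism of $\Mm$, we write $h(x)$ for the composite $hx$; here $M$ need not be a comonoid. The object $\mathbf{1}$ is terminal in $\Cc$, and $\ot$ is the binary product of $\Cc$, with projections $\id\ot\varepsilon$ and $\varepsilon\ot\id$ and pairing $(x,y)=(x\ot y)\Delta_T$ \cite{Fox}. Moreover, $\Hopf$ is the category of group objects in $\Cc$, with the antipode as inversion, see e.g.\ \cite{Porst}.

Thus $A(T)$ is an ordinary group, with unit $1=u_A\varepsilon_T$, for each $A$ in $\Hopf$. By the Yoneda Lemma, a formula natural in $T$, such as $(a,b)\mapsto(a,a^{-1}b)$, defines a morphism of $\Cc$. For the same reason, a morphism of $\Cc$ or $\Hopf$ is invertible if it induces a bijection for every $T$. \medskip

\noindent\textit{Change of scalars}. Let $i:K\to A$ be a morphism of monoids. For $(N,\nu)$ in $\Mm_K$, let
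\[
t_N:N\ot A\to N\ot_KA
\]
be the coequalizer in $\Mm$ of $\nu\ot\id_A$ and $\id_N\ot m_A(i\ot\id_A)$. The functor $(-)\ot_KA:\Mm_K\to\Mm_A$ is left adjoint to restriction of scalars, with unit $\eta_N:=t_N(\id_N\ot u_A)$. Since $\ot$ is exact, kernels and cokernels in $\Mm_K$ are computed in $\Mm$. In particular, the monomorphisms of $\Mm_K$ are injective.

Dually, let $p:A\to B$ be a morphism of comonoids. For $(N,\rho)$ in $\Mm^B$, let
\[
e_N:N\square_BA\to N\ot A
\]
be the equalizer in $\Mm$ of $\rho\ot\id_A$ and $\id_N\ot(p\ot\id_A)\Delta_A$, and put $\theta_N:=(\id_N\ot\varepsilon_A)e_N$. Any morphism of comonoids $g:X\to B$ makes $X$ an object of $\Mm^B$, with $\rho=(\id_X\ot g)\Delta_X$. \medskip

We can now state the hypotheses of the theorem.

\begin{definition}[{\cite[Definitions 7.5 and 7.20]{SZ}}]\label{def:conditions}
The category $\Mm$ satisfies:
\begin{itemize}
\item[1)] the \emph{faithful coflatness condition} if $(-)\square_BA:\Mm^B\to\Mm$ preserves and reflects epimorphisms whenever $A$ is in $\Hopf$ and $A\to B$ is a surjective morphism of cocommutative left $A$-module comonoids;
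\item[2)] the \emph{faithful flatness condition} if $(-)\ot_KA:\Mm_K\to\Mm$ preserves and reflects monomorphisms whenever $K\to A$ is an injective morphism in $\Hopf$.
\end{itemize}
\end{definition}

Condition 1) applies to every surjective $p:A\to B$ in $\Hopf$. Indeed, the action $m_B(p\ot\id_B)$ makes $B$ a left $A$-module comonoid and $p$ an $A$-linear morphism.

\section{Images, limits, and protomodularity}\label{sec:limits}

The results of this section are standard and use neither condition; compare \cite{Porstcolimits} and \cite[Section 3]{SZ} for the limits. A parallel pair is \emph{reflexive} if it has a common section, and \emph{coreflexive} if it has a common retraction.

\begin{lemma}\label{lem:lift}
Let $\Dd$ be either $\Cc$ or $\Hopf$.
\begin{itemize}
\item[1)] Let $g$ and $h$ be morphisms of $\Mm$ between objects of $\Dd$ such that $hg$ is in $\Dd$. If $h$ is an injective morphism of $\Dd$, then $g$ is in $\Dd$. If $g$ is a surjective morphism of $\Dd$, then $h$ is in $\Dd$.
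\item[2)] Every morphism of $\Dd$ factors in $\Dd$ as a surjective morphism followed by an injective one.
\item[3)] Coequalizers of reflexive pairs and equalizers of coreflexive pairs exist in $\Dd$ and are computed in $\Mm$.
\end{itemize}
\end{lemma}

\begin{proof}
An object of $\Dd$ is an object $X$ of $\Mm$ with some operations $\omega:X^{\ot n}\to X^{\ot l}$, subject to equations. The morphisms of $\Dd$ are the $f$ with $f^{\ot l}\omega=\omega f^{\ot n}$ for all $\omega$. By exactness of $\ot$, tensor powers of monomorphisms are monomorphisms, and likewise for epimorphisms.

1). In the first case, cancel $h^{\ot l}$ from $h^{\ot l}g^{\ot l}\omega=\omega(hg)^{\ot n}=h^{\ot l}\omega g^{\ot n}$. The second case is dual. The same cancellation shows that a subobject or quotient in $\Mm$ which inherits the operations also inherits the equations. So in 2) and 3) we only have to construct the operations, and the universal properties in $\Dd$ then follow from 1).

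2). Let $f=jp$ be the image factorization of $f$ in $\Mm$, through an object $I$. Then $j^{\ot n}p^{\ot n}$ is the image factorization of $f^{\ot n}$ for all $n$. By functoriality of images, the square $f^{\ot l}\omega=\omega f^{\ot n}$ induces an operation $I^{\ot n}\to I^{\ot l}$ compatible with $p$ and $j$.

3). Let $r_1,r_2$ have a common section $s$ and coequalizer $q:X\to Q$ in $\Mm$, and let $r_1',r_2',s',q'$ be a second such datum. We claim that $q\ot q'$ is the coequalizer of $r_1\ot r_1'$ and $r_2\ot r_2'$. Suppose that $h(r_1\ot r_1')=h(r_2\ot r_2')$. Precomposing with $\id\ot s'$ gives $h(r_1\ot\id)=h(r_2\ot\id)$, so $h=h'(q\ot\id)$ for some $h'$. Precomposing instead with $s\ot\id$ and cancelling the epimorphism $q\ot\id$ gives $h'(\id\ot r_1')=h'(\id\ot r_2')$. Hence $h$ factors through the epimorphism $q\ot q'$, as claimed.

By induction, $q^{\ot n}$ is the coequalizer of $r_1^{\ot n}$ and $r_2^{\ot n}$. If $r_1,r_2$ are in $\Dd$, then $q^{\ot l}\omega$ coequalizes this pair, so it induces an operation $Q^{\ot n}\to Q^{\ot l}$. Reversing the arrows in this argument gives the statement on equalizers.
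\end{proof}

\begin{proposition}\label{prop:limits}
The category $\Hopf$ is pointed, finitely complete and protomodular, and the functors $A\mapsto A(T)$ to groups preserve finite limits. The pullback of $g:X\to B$ and $p:A\to B$ is $X\square_BA$, with projections $\theta_X$ and $(\varepsilon_X\ot\id_A)e_X$.
\end{proposition}

\begin{proof}
For $g$ and $p$ in $\Cc$, a pullback is the same as an equalizer of the two morphisms $X\ot A\to X\ot B\ot A$ given by
\[
(x,a)\mapsto(x,g(x),a),\qquad (x,a)\mapsto(x,p(a),a).
\]
This is the pair that defines $X\square_BA$, and it has the common retraction $\id_X\ot\varepsilon_B\ot\id_A$. By 3) of Lemma \ref{lem:lift}, pullbacks in $\Cc$ exist and have the stated form. As $\Cc$ has a terminal object, it is finitely complete.

Finite limits of group objects are computed on the underlying objects. Hence they exist in $\Hopf$ and are preserved by each $A\mapsto A(T)$. The trivial group $\mathbf{1}$ is a zero object. Since the functors $A\mapsto A(T)$ preserve kernels and jointly reflect isomorphisms, the Split Short Five Lemma passes from groups to $\Hopf$.
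\end{proof}

\section{A descent lemma}\label{sec:descent}

The conditions of Definition \ref{def:conditions} enter the proof only through the next lemma.

\begin{lemma}\label{lem:descent}
Let $i:K\to A$ be a morphism of monoids such that $(-)\ot_KA$ reflects monomorphisms. Then $\eta_N$ is injective for every $N$ in $\Mm_K$, and $i$ is the equalizer in $\Mm$ of
\[
\eta_A=t_A(\id_A\ot u_A)\qquad\text{and}\qquad\eta':=t_A(u_A\ot\id_A).
\]
\end{lemma}

\begin{proof}
By a triangle identity, $\eta_N\ot_KA$ is a split monomorphism, so $\eta_N$ is injective. The isomorphism $K\ot_KA\cong A$ identifies $\eta_K$ with $i$. Hence $i$ is injective, and it is the kernel of its cokernel $c:A\to N$, which is a morphism of $\Mm_K$.

Precomposing the relation that defines $t_A$ with $u_A\ot\id_K\ot u_A$ gives $\eta_Ai=\eta'i$. Conversely, let $x$ be a morphism of $\Mm$ with $\eta_Ax=\eta'x$. Since $cu_A=ciu_K=0$, we have
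\[
\eta_Ncx=(c\ot_KA)\eta_Ax=(c\ot_KA)\eta'x=t_N(cu_A\ot\id_A)x=0.
\]
Therefore $cx=0$, and $x$ factors uniquely through $i$.
\end{proof}

Read in $\Mm^{\mathrm{op}}$, the lemma becomes the following statement.

\begin{lemma}\label{lem:codescent}
Let $p:A\to B$ be a morphism of comonoids such that $(-)\square_BA$ reflects epimorphisms. Then $\theta_N$ is surjective for every $N$ in $\Mm^B$, and $p$ is the coequalizer in $\Mm$ of $\theta_A$ and $(\varepsilon_A\ot\id_A)e_A$. \qed
\end{lemma}

\section{Regularity of $\Hopf$}\label{sec:regular}

\begin{proposition}\label{prop:regular}
If $\Mm$ satisfies the faithful coflatness condition, then $\Hopf$ is regular. Its regular epimorphisms are the surjective morphisms, and its monomorphisms are the injective morphisms.
\end{proposition}

\begin{proof}
Let $p:A\to B$ be a surjective morphism in $\Hopf$. In view of Proposition \ref{prop:limits}, Lemma \ref{lem:codescent} says that every pullback of $p$ is surjective and that $p$ is the coequalizer in $\Mm$ of its kernel pair. By 1) of Lemma \ref{lem:lift}, it is also the coequalizer of that pair in $\Hopf$. So surjective morphisms are regular epimorphisms, and they are stable under pullback.

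By 2) of Lemma \ref{lem:lift}, any morphism can be written as $f=jp$ with $p$ surjective and $j$ injective. This is a regular epimorphism followed by a monomorphism. If $f$ is a regular epimorphism, then the monomorphism $j$ is invertible, so $f$ is surjective. This proves regularity. If $f$ is a monomorphism, then $p$ is a monic regular epimorphism, hence invertible, so $f$ is injective.
\end{proof}

\section{Exactness and semi-abelianness of $\Hopf$}\label{sec:exact}

\begin{proposition}\label{prop:effective}
If $\Mm$ satisfies both conditions of Definition \ref{def:conditions}, then every equivalence relation in $\Hopf$ is a kernel pair.
\end{proposition}

\begin{proof}
Let $r_1,r_2:R\to A$ be an equivalence relation. By 3) of Lemma \ref{lem:lift}, its coequalizer $q:A\to Q$ in $\Mm$ is a morphism of $\Hopf$. We show that $R$ is the kernel pair of $q$.

Let $K$ be the kernel of $r_1$ in $\Hopf$, and let $i:K\to A$ be the restriction of $r_2$. By Proposition \ref{prop:limits}, for each $T$ in $\Cc$ the relation $R(T)$ is a congruence on the group $A(T)$, and $i$ identifies $K(T)$ with the class of $1$. Hence
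\begin{equation}\label{eq:cosets}
R(T)=\{(a,ak)\mid a\in A(T),\ k\in K(T)\}.
\end{equation}
Since each $K(T)\to A(T)$ is one-to-one, $i$ is a monomorphism. It is therefore injective by Proposition \ref{prop:regular}, and the faithful flatness condition lets us apply Lemma \ref{lem:descent} to it.

By \eqref{eq:cosets}, the formula $(a,k)\mapsto(a,ak)$ defines an isomorphism $A\ot K\cong R$ in $\Cc$. As $(-)\ot A$ preserves coequalizers, $q\ot\id_A$ is thus the coequalizer in $\Mm$ of the two morphisms $A\ot K\ot A\to A\ot A$ given by
\begin{equation}\label{eq:pair}
(a,k,b)\mapsto(a,b),\qquad(a,k,b)\mapsto(ak,b).
\end{equation}
By its definition, $t:=t_A:A\ot A\to A\ot_KA$ satisfies $t(ak,b)=t(a,kb)$. Let $\gamma:A\ot A\to A\ot_KA$ be the morphism $(a,b)\mapsto(a,a^{-1}b)$ followed by $t$. Then
\[
\gamma(ak,b)=t(ak,k^{-1}a^{-1}b)=t(a,a^{-1}b)=\gamma(a,b).
\]
Taking for $a,k,b$ the three projections of $T=A\ot K\ot A$, we see that $\gamma$ coequalizes \eqref{eq:pair}. So $\gamma=\overline{\gamma}(q\ot\id_A)$ for some morphism $\overline{\gamma}$ of $\Mm$.

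Now let $T$ be arbitrary, and let $x\in A(T)$ satisfy $q(x)=1$. Then
\[
t(x,1)=\gamma(x,x)=\overline{\gamma}(q(x),x)=\overline{\gamma}(q(1),x)=\gamma(1,x)=t(1,x).
\]
Since $(x,1)=(\id_A\ot u_A)x$ and $(1,x)=(u_A\ot\id_A)x$, this says that $\eta_Ax=\eta'x$. By Lemma \ref{lem:descent}, $x$ factors through $i$ in $\Mm$, and hence in $\Cc$ by 1) of Lemma \ref{lem:lift}. In other words, $x\in K(T)$.

Consequently, $q(a)=q(b)$ implies $a^{-1}b\in K(T)$, that is, $(a,b)\in R(T)$. The converse holds because $qr_1=qr_2$. The comparison morphism $R\to A\times_QA$ therefore induces a bijection for every $T$, so it is an isomorphism.
\end{proof}

Propositions \ref{prop:limits}, \ref{prop:regular} and \ref{prop:effective} together give the theorem of Sciandra and Zuo.

\begin{theorem}[{\cite[Theorem 8.3]{SZ}}]\label{thm:main}
Suppose that the abelian symmetric monoidal category $(\Mm,\ot,\mathbf{1},\sigma)$ satisfies the faithful coflatness condition and the faithful flatness condition. Then $\Hopf$ is exact and homological. In particular, it is semi-abelian whenever it has binary coproducts. \qed
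\end{theorem}

\begin{remark}
The proof gives slightly more than the statement. By Propositions \ref{prop:limits} and \ref{prop:regular}, the faithful coflatness condition alone makes $\Hopf$ homological, whereas \cite[Theorems 7.23 and 8.1]{SZ} assume both conditions. Moreover, Theorem \ref{thm:main} remains true if ``preserves and reflects'' is weakened to ``reflects'' in both parts of Definition \ref{def:conditions}, and if part 1) is required only for surjective morphisms of $\Hopf$.
\end{remark}

\begin{remark}
Verifying the two conditions in a given category is a separate matter, here as in \cite{SZ}. For vector spaces over a field they hold by \cite[Theorem 1.3]{Masuoka} and \cite[Theorem 3.1]{Takeuchi}, and Theorem \ref{thm:main} then specializes to the result of \cite{GSV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barr}
M. Barr, \emph{Exact categories}, in: Lecture Notes in Math. 236, Springer, 1971, 1--120.

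\bibitem{BB}
F. Borceux, D. Bourn, \emph{Mal'cev, Protomodular, Homological and Semi-Abelian Categories}, Math. Appl. 566, Kluwer, Dordrecht, 2004.

\bibitem{Forsman}
D. Forsman, \emph{On the semi-abelianness of affine group schemes} (2026), arXiv:2602.21060.

\bibitem{Fox}
T. Fox, \emph{Coalgebras and cartesian categories}, Comm. Algebra 4 (1976), 665--667.

\bibitem{GKV}
M. Gran, G. Kadjo, J. Vercruysse, \emph{A torsion theory in the category of cocommutative Hopf algebras}, Appl. Categ. Structures 24 (2016), 269--282.

\bibitem{GSV}
M. Gran, F. Sterck, J. Vercruysse, \emph{A semi-abelian extension of a theorem by Takeuchi}, J. Pure Appl. Algebra 223 (2019), 4171--4190.

\bibitem{JMT}
G. Janelidze, L. M\'arki, W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{Masuoka}
A. Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra 144 (1991), 451--466.

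\bibitem{Montgomery}
S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., Providence, RI, 1993.

\bibitem{Newman}
K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra 36 (1975), 1--15.

\bibitem{Porst}
H.-E. Porst, \emph{Universal constructions for Hopf algebras}, J. Pure Appl. Algebra 212 (2008), 2547--2554.

\bibitem{Porstcolimits}
H.-E. Porst, \emph{Colimits of monoids}, Theory Appl. Categ. 34 (2019), 456--467.

\bibitem{AS}
A. Sciandra, \emph{Semi-abelian condition for color Hopf algebras}, J. Pure Appl. Algebra 228 (2024), Paper No. 107677.

\bibitem{SZ}
A. Sciandra, Z. Zuo, \emph{On the semi-abelianness of cocommutative Hopf monoids} (2026), arXiv:2603.22200.

\bibitem{Takeuchi}
M. Takeuchi, \emph{A correspondence between Hopf ideals and sub-Hopf algebras}, Manuscripta Math. 7 (1972), 251--270.

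\bibitem{Takeuchi79}
M. Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra 60 (1979), 452--471.

\end{thebibliography}
\end{document}
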